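\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\g}{{\sf g}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\RCA}{{\rm RCA}_{0}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\TI}{{\rm TI}}
\newcommand{\HC}{{\rm HC}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The proof-theoretic ordinal of a well-ordering principle,
without cut elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short model-theoretic proof of Arai's theorem that the
proof-theoretic ordinal of $\ACA+\WOP(\g)$ is the least fixed point of the
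normal function $\g$. It rests on compactness and two elementary inequalities
for ranks of well-founded sets.
\end{abstract}

\section{Introduction}

The subject of this note is the principle $\WOP(\g)$, which asserts that a
computable transformation $\g$ of linear orderings preserves well-foundedness,
and the amount of transfinite induction that it proves. Our notation for
subsystems of second-order arithmetic follows \cite{Simpson}.

\begin{definition}
A set $X\subset\Nat$ codes the relation
$n<_{X}m:\Leftrightarrow\la n,m\ra\in X$. The field of an ordering may be any
subset of $\Nat$. For a relation $\prec$ put
\begin{align*}
\TI[\prec] &:\Leftrightarrow
\forall Y\,\bigl[\forall m\,(\forall n\prec m\,(n\in Y)\to m\in Y)
\to\forall m\,(m\in Y)\bigr],\\
\WO(X) &:\Leftrightarrow\ <_{X}\text{ is a linear ordering and }\TI[<_{X}],\\
\WOP(\g) &:\Leftrightarrow \forall X\,\bigl[\WO(X)\to\WO(\g(X))\bigr].
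\end{align*}
The \emph{proof-theoretic ordinal} $|T|$ of a sound theory $T$ is the supremum
of the ranks $|{\prec}|$ of the arithmetical relations $\prec$ for which
$T\vdash\TI[\prec]$.
\end{definition}

Over $\ACA$, $\TI[\prec]$ says that every nonempty set has a $\prec$-minimal
element, and we use it in this form.

Several familiar theories are well-ordering principles. The first two examples
are the following; we shall not need them in the proof.

\begin{theorem}[Girard \cite{Girard}]\label{th:girard}
$\RCA+\WOP(X\mapsto\omega^{X})$ and $\ACA$ have the same theorems.
\end{theorem}

\begin{theorem}[Marcone and Montalb\'an \cite{MM}; see also \cite{AR}]
$\RCA+\WOP(X\mapsto\varepsilon_{X})$ and $\ACA^{+}$ have the same theorems.
\end{theorem}

In both cases the ordinal of the theory is the first fixed point of the
function involved. Arai proved that this is a general phenomenon. Conditions
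(G1)--(G3) below are stated in section \ref{sec:term}. They follow from his
hypotheses on term structures, so we obtain his theorem in full.

\begin{theorem}[Arai \cite{Arai}]\label{th:main}
If $\g$ satisfies {\rm (G1)--(G3)}, then
\[
|\ACA+\WOP(\g)|=\min\{\alpha:\g(\alpha)=\alpha\}
=\min\{\alpha>0:\forall\beta<\alpha\,(\g(\beta)<\alpha)\}.
\]
\end{theorem}

The upper bound is obtained in \cite{Arai} by passing to infinitary sequent
calculi, eliminating cuts, and then eliminating the inferences for $\WOP(\g)$
by an extension of a theorem of Takeuti \cite{Takeuti}. Pakhomov and Walsh
\cite{PW} treat particular well-ordering principles by iterated reflection.
Recently Buriola, Cozzi, Dammrau and Freund \cite{BCDF} have computed the
ordinals of well-ordering principles for dilators over $\RCA$, a more general
setting in view of Theorem \ref{th:girard}. We have seen only excerpts of their
paper and use nothing from it.

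We prove the upper bound by building one model of $\ACA$, whose well-orderings
are exactly the orderings that embed into an ordinal from a prescribed cut. If
the cut is closed under $\g$, then $\WOP(\g)$ holds at once. No proof calculus
appears, and no earlier ordinal analysis is assumed, not even Gentzen's bound
for $\ACA$.

Several ingredients have precedents. The idea of embedding $X$ into an ordinal
and applying $\g$ to the embedding is Arai's, as is the lower bound. Ordinal
analysis by means of large objects in nonstandard models was developed, for
$\alpha$-large finite sets, by Avigad and Sommer \cite{AS}. Trees of prescribed
ordinal rank occur in Quinsey's work on Kripke's notion of fulfilment
\cite{Quinsey}. Lemma \ref{lem:jump}, by which a Turing jump costs one
exponential, is a version for ranks of the jump-tree lemma of Marcone and
Montalb\'an \cite{MM}. Adding sets to a countable model by shrinking trees is
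familiar from Harrington's conservation theorem \cite[\S IX.2]{Simpson}. What we
contribute is the combination of these ideas into a direct proof.

We argue in ordinary set theory. The other result of \cite{Arai}, which
corrects the proof of an equivalence on $\omega$-models from \cite{Arai17}, is
not treated here.

The note is arranged as follows. Section \ref{sec:term} lists the assumptions
on $\g$ and gives the lower bound. Section \ref{sec:schema} derives the upper
bound from a model existence theorem, Theorem \ref{th:model}, which is proved in
section \ref{sec:model}.

\section{Term structures}\label{sec:term}

The letter $\g$ denotes both a normal function on ordinals and a functional on
orderings. Put
\[
\gamma_{0}=0,\qquad \gamma_{n+1}=\g(\gamma_{n}),\qquad
\lambda=\sup_{n}\gamma_{n}.
\]
We assume the following.
\begin{description}
\item[(G1)] Provably in $\ACA$, $X\mapsto\g(X)$ is a computable functional that
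takes linear orderings to linear orderings. If $X$ is a well-ordering of type
$\alpha$, then $\g(X)$ is a well-ordering of type $\g(\alpha)$.
\item[(G2)] Provably in $\ACA$, if a linear ordering $X$ embeds into a linear
ordering $Y$, then $\g(X)$ embeds into $\g(Y)$.
\item[(G3)] $\omega^{\lambda}=\lambda$.
\end{description}

In \cite{Arai}, $\g(X)$ is an extendible term structure, and the derivative
$\g'(X)$ is an exponential term structure subject to certain equations. These
hypotheses imply ours. (G1) is a standing assumption there. The equations
include $\g'(0)=\sup_{n}\g^{n}(0)$ and $\omega^{\g'(0)}=\g'(0)$, which give
(G3). As for (G2), the elements of $\g(X)$ are terms over constants $\g(c)$.
Extendibility means that the comparison of two terms is unchanged when $X$ is
enlarged, and when the constants are replaced by others in the same order. The
comparison therefore depends only on the relative order of the constants. So if
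$e:X\to Y$ is an embedding, then substituting $\g(e(c))$ for each $\g(c)$,
$c\in X$, embeds $\g(X)$ into $\g(Y)$.

Since $\g$ is normal, $\lambda$ is its least fixed point. It is positive by
(G3), it is closed under $\g$, and any positive ordinal closed under $\g$
exceeds every $\gamma_{n}$. Thus both minima in Theorem \ref{th:main} equal
$\lambda$.

For the lower bound, start from a one-point ordering and apply $\g$ to it $n$
times. The result is a computable well-ordering of type
$\g^{n}(1)\geq\gamma_{n}$, and $n$ applications of $\WOP(\g)$ prove that it is
one. Hence $|\ACA+\WOP(\g)|\geq\lambda$.

\section{Proof schema}\label{sec:schema}

Let $\HC$ be the structure of hereditarily countable sets. By (G1), the
function $\g$ on countable ordinals and the sequence $(\gamma_{n})_{n}$ are
definable in $\HC$. By compactness, fix a countable structure $M$, elementarily
equivalent to $\HC$, whose set $\Nat^{M}$ of natural numbers is nonstandard. We
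keep $\Nat$ for the standard numbers, and call the sets that belong to $M$
\emph{internal}.

\begin{definition}
An ordinal of $M$ is \emph{small} if it is below $\gamma_{k}$ for some
$k\in\Nat$, and \emph{large} otherwise. A \emph{small ordering} is an internal
ordering of a subset of $\Nat^{M}$ which, in $M$, is a well-ordering of small
type.
\end{definition}

\begin{proposition}\label{prp:small}
\begin{enumerate}
\item The ordinal $\omega$ of $M$ is small, and the small ordinals are closed
under sums, products, $\xi\mapsto\omega^{\xi}$ and $\g$.
\item Every internal set of small ordinals has a small strict upper bound.
\end{enumerate}
\end{proposition}

\begin{proof}
1. As $\lambda$ is an epsilon number closed under $\g$, for each $k\in\Nat$
there is $l\in\Nat$ such that $\omega$, $\gamma_{k}+\gamma_{k}$,
$\gamma_{k}\cdot\gamma_{k}$, $\omega^{\gamma_{k}}$ and $\g(\gamma_{k})$ are
below $\gamma_{l}$. These inequalities hold in $M$, and the operations are
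monotone.

2. The set of $n\in\Nat^{M}$ such that $\gamma_{n}$ exceeds all the given
ordinals is internal and contains every nonstandard $n$. So its least element is
standard.
\end{proof}

\begin{theorem}\label{th:model}
Let $\prec$ be a well-founded arithmetical relation with
$|{\prec}|\geq\lambda$. There is a family $\calS$ of subsets of $\Nat^{M}$,
containing all internal ones, such that $N=(\Nat^{M},\calS)$ has the following
properties.
\begin{enumerate}
\item\label{m1} $N\models\ACA+\lnot\TI[\prec]$.
\item\label{m2} $N\models\WO(W)$ for every small ordering $W$.
\item\label{m3} If $N\models\WO(X)$, then $N$ contains an embedding of $X$ into
a small ordering.
\end{enumerate}
\end{theorem}

Note that an arithmetical formula with internal parameters has the same meaning
in $M$ and in $N$, since the two structures have the same numbers.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\ACA+\WOP(\g)$ proves $\TI[\prec]$ for an arithmetical $\prec$.
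The theory is sound by (G1), so $\prec$ is well-founded. Assume for a
contradiction that $|{\prec}|\geq\lambda$, and take $N$ from Theorem
\ref{th:model}. By (\ref{m1}) it suffices to show $N\models\WOP(\g)$.

Let $N\models\WO(X)$. In $N$, the ordering $X$ embeds into a small ordering $W$
by (\ref{m3}), and so $\g(X)$ embeds into $\g(W)$ by (G2). The ordering $\g(W)$
is the same whether computed in $N$ or in $M$, and it is small by (G1) in $M$
and Proposition \ref{prp:small}. Hence $N\models\WO(\g(W))$ by (\ref{m2}), and
therefore $N\models\WO(\g(X))$.
\end{proof}

\section{Construction of the model}\label{sec:model}

We now prove Theorem \ref{th:model}.

\subsection{Two inequalities for ranks}

A \emph{$k$-tuple}, for $k\geq1$, is a tuple $p=(p_{0},\dots,p_{k-1})$ of finite
sequences of natural numbers. Write $q\sqsupset p$, and say that $q$
\emph{extends} $p$, if $q_{i}$ properly extends $p_{i}$ for every $i<k$. A set
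$P$ of $k$-tuples is \emph{well-founded} if it contains no infinite chain of
successive extensions. In that case let
\begin{gather*}
P[p]=\{q\in P:q\sqsupset p\},\qquad
\rk_{P}(p)=\sup\{\rk_{P}(q)+1:q\in P[p]\},\\
|P|=\sup\{\rk_{P}(p)+1:p\in P\}.
\end{gather*}
Then $\rk_{P}(p)=|P[p]|$. Also, $\rk_{P}$ is the least ordinal-valued map on $P$
that strictly decreases under extension; in particular $\rk_{Q}\leq\rk_{P}$ on
any $Q\subset P$. Any set of $(k+1)$-tuples $(p,s)$ with $p\in P$ is again
well-founded.

Call a map $c$ from $P$ to the ordinals \emph{monotone} if $q\sqsupset p$
implies $c(q)\leq c(p)$.

\begin{lemma}\label{lem:fibre}
Let $P$ be well-founded and $c:P\to\alpha$ monotone. If
$|c^{-1}(\xi)|\leq\beta$ for all $\xi<\alpha$, then $|P|\leq\beta\cdot\alpha$.
\end{lemma}

\begin{proof}
The map $p\mapsto\beta\cdot c(p)+\rk_{c^{-1}(c(p))}(p)$ takes values below
$\beta\cdot\alpha$ and strictly decreases under extension.
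\end{proof}

\begin{lemma}\label{lem:jump}
Let $P$ be well-founded, and let each $D_{x}\subset P$ $(x\in\Nat)$ be closed
under extension within $P$. Put
\[
P^{*}=\{(p,s):p\in P,\ s\in2^{<\omega},\
\forall x<\lh(s)\,(s(x)=1\leftrightarrow p\in D_{x})\}.
\]
Then $|P|\leq\omega^{|P^{*}|}$.
\end{lemma}

\begin{proof}
Let $P^{s}=\{p:(p,s)\in P^{*}\}$. We show by induction on
$\rho=\rk_{P^{*}}(p,s)$ that
\[
\rk_{P^{s}}(p)<\omega^{\rho+1}.
\]
For empty $s$ we have $P^{s}=P$, so this gives the lemma.

Split $P^{s}[p]$ into the two parts $Q_{i}=P^{s}[p]\cap P^{s^{\frown}i}$,
$i=0,1$. If $q\in Q_{i}$, then $(q,s^{\frown}i)\sqsupset(p,s)$, so the induction
hypothesis gives $\rk_{Q_{i}}(q)\leq\rk_{P^{s^{\frown}i}}(q)<\omega^{\rho}$.
Thus $|Q_{i}|\leq\omega^{\rho}$. The map with value $1-i$ on $Q_{i}$ is
monotone, because $D_{\lh(s)}$ is closed under extension. By Lemma
\ref{lem:fibre},
$\rk_{P^{s}}(p)=|P^{s}[p]|\leq\omega^{\rho}\cdot2<\omega^{\rho+1}$.
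\end{proof}

\subsection{A sequence of conditions}

Both lemmas hold in $\HC$, hence in $M$. From now on finite sequences,
well-foundedness and ranks are those of $M$, and tuples are identified with
their codes in $\Nat^{M}$.

A \emph{condition} is an internal well-founded set $P$ of $k$-tuples such that
$|P|$ is large. Here $k$ is standard, and is called the \emph{width} of $P$.
Lemma \ref{lem:fibre} and Proposition \ref{prp:small} yield:
\begin{equation}\label{eq:fibre}
\parbox{0.85\textwidth}{An internal monotone map from a condition into a small
ordinal has a fibre that is a condition.}
\end{equation}
Indeed, otherwise the ranks of the fibres have a small bound $\beta$, and the
rank of the condition is at most a product of two small ordinals.

We define conditions $P_{t}$ for $t\in\Nat$. Let $P_{0}$, of width $1$, consist
of the nonempty $\prec$-descending finite sequences. The rank of such a sequence
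is the $\prec$-rank of its last term. So $|P_{0}|=|{\prec}|$, which is large.

Each step from $P=P_{t}$, of width $k$, to $P_{t+1}$ carries out one of the
following tasks. As $M$ is countable, there are countably many tasks, and we
schedule each of them infinitely often. If the task has $i\geq k$ or $j>k$, we
skip it and let $P_{t+1}=P$.

\begin{description}
\item[Length$(n)$,] for $n\in\Nat^{M}$.
The map $p\mapsto\max(0,\,n-\min_{i<k}\lh(p_{i}))$ is monotone, and its fibres
over nonzero values have rank at most $1$. By (\ref{eq:fibre}) its fibre over
$0$ is a condition, and by Proposition \ref{prp:small}.2 this fibre has an
element $p$ of large rank. Let $P_{t+1}=P[p]$, and call $p$ a \emph{stem}. All
entries of $p$ have length at least $n$.

\item[Minimum$(i,W)$,] for $i\in\Nat$ and a small ordering $W$, of type $\alpha$
say. Let $c(p)$ be the least position in $W$ of an element $x$ with
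$p_{i}(x)=1$, and $c(p)=\alpha$ if there is none. Then $c:P\to\alpha+1$ is
monotone. Let $P_{t+1}$ be a fibre of $c$ given by (\ref{eq:fibre}).

\item[Comprehension$(j,R)$,] for $j\in\Nat$ and an internal set $R$ of pairs
$(x,r)$, where $x$ is a number and $r$ is a $j$-tuple. Let $D_{x}$ be the set of
$p\in P$ such that, for some $r$ with $(x,r)\in R$, each $r_{i}$ is an initial
segment of $p_{i}$. Let $P_{t+1}=P^{*}$. This is a condition by Lemma
\ref{lem:jump} and Proposition \ref{prp:small}.1.

\item[Descent$(i)$,] for $i\in\Nat$.
Let $P^{\downarrow}$ be the set of all $(p,s)$ such that $p\in P$, $s$ is a
nonempty finite sequence, and
\[
p_{i}(\la s(m+1),s(m)\ra)=1\quad\text{whenever }m+1<\lh(s).
\]
Let $P_{t+1}=P^{\downarrow}$ if $|P^{\downarrow}|$ is large, and $P_{t+1}=P$
otherwise.
\end{description}

If $u\geq t$, then the first $k$ entries of any member of $P_{u}$ form a member
of $P_{t}$. So later stems extend earlier ones, entry by entry. The widths tend
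to infinity because of the Comprehension tasks. Hence, for each $i\in\Nat$, the
$i$-th entries of the stems have as their union a function
$f_{i}:\Nat^{M}\to\Nat^{M}$, all of whose proper initial segments
$f_{i}{\upharpoonright}n$ are internal.

Write $p\subset f$ if each entry $p_{i}$ is an initial segment of $f_{i}$.
Taking the first $k$ entries of a stem chosen for Length$(n)$ after stage $t$,
we see:
\begin{equation}\label{eq:path}
\parbox{0.85\textwidth}{For all $t\in\Nat$ and $n\in\Nat^{M}$ there is
$p\in P_{t}$ such that $p\subset f$ and all entries of $p$ have length at least
$n$.}
\end{equation}
Finally, put $X_{i}=\{x:f_{i}(x)=1\}$ and $\calS=\{X_{i}:i\in\Nat\}$.

\subsection{Proof of Theorem \ref{th:model}}

(\ref{m1}). Consider a stage $t$ at which Comprehension$(j,R)$ is carried out,
and let $k$ be the width of $P_{t}$. We claim that
\begin{equation}\label{eq:comp}
X_{k}=\{x:\exists r\subset f\ (x,r)\in R\}.
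\end{equation}
Given $x$, use (\ref{eq:path}) to choose $(p,s)\subset f$ in $P_{t+1}$ with
$\lh(s)>x$. If the right side has a witness $r$ for $x$, choose the entries of
$p$ longer than those of $r$. Then $x$ belongs to the right side iff
$p\in D_{x}$, iff $s(x)=1$, iff $x\in X_{k}$.

Now let $\theta(x,y)$ be a bounded formula with number parameters, which may
mention the graphs of $f_{0},\dots,f_{j-1}$ and internal sets. For given $x,y$,
its truth depends only on the values of the $f_{i}$ below a bound $b(x,y)$ given
by a term. Let $R$ be the internal set of all $(x,r)$ such that, for some $y$,
the entries of $r$ have length at least $b(x,y)$ and $\theta(x,y)$ holds with
$r_{i}$ in place of $f_{i}$. By (\ref{eq:comp}),
$\{x:\exists y\,\theta(x,y)\}\in\calS$.

So $\calS$ contains the internal sets and the ranges of the $f_{i}$, and it is
closed under $\Sigma^{0}_{1}$ comprehension, hence under arithmetical
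comprehension. The induction axiom holds because the initial segments of each
$X_{i}$ are internal. Thus $N\models\ACA$. By (\ref{eq:path}) for $t=0$, the
function $f_{0}$ is $\prec$-descending. Its range has no $\prec$-minimal
element, so $N\models\lnot\TI[\prec]$.

\medskip
\noindent
(\ref{m2}). Let $W$ be a small ordering, and suppose that $X_{i}$ meets its
field. At some stage $t$ the task Minimum$(i,W)$ is carried out, so that $c$ has
a constant value $\xi$ on $P_{t+1}$. Let $x\in X_{i}$ lie in the field of $W$.
By (\ref{eq:path}) there is $p\subset f$ in $P_{t+1}$ with $p_{i}(x)=1$. Since
$c(p)=\xi$, the position of $x$ is at least $\xi$, and the element at position
$\xi$ belongs to $X_{i}$. That element is therefore the $W$-least element of
$X_{i}$.

\medskip
\noindent
(\ref{m3}). Let $N\models\WO(X)$ with $X=X_{i}$. Consider a stage $t$ at which
Descent$(i)$ is carried out, and let $P=P_{t}$ have width $k$. If
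$|P^{\downarrow}|$ were large, then (\ref{eq:path}) for $P_{t+1}=P^{\downarrow}$
would make $f_{k}$ a $<_{X}$-descending sequence, contrary to
$N\models\WO(X)$. So there is a small ordering $W$ of type $|P^{\downarrow}|$,
and we regard $\rk_{P^{\downarrow}}$ as an internal map into $W$. Put
\[
E_{x}=\{\rk_{P^{\downarrow}}(p,s):(p,s)\in P^{\downarrow},\ p\subset f,\
s\text{ ends with }x\}.
\]
The set $\{\la x,w\ra:w\in E_{x}\}$ belongs to $\calS$ by (\ref{eq:comp}). Each
$E_{x}$ is nonempty, as we may take any $p\subset f$ in $P$ and the one-term
sequence $s=(x)$. By (\ref{m2}), $E_{x}$ has a $W$-least element $e(x)$, and the
function $e$ belongs to $N$ by arithmetical comprehension.

Suppose $y<_{X}x$, and let $(p,s)$ witness $e(x)\in E_{x}$. By (\ref{eq:path})
there is $q\subset f$ in $P$ with $q\sqsupset p$ and $q_{i}(\la y,x\ra)=1$. Then
$(q,s^{\frown}y)$ belongs to $P^{\downarrow}$ and extends $(p,s)$, whence
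\[
e(y)\ \leq_{W}\ \rk_{P^{\downarrow}}(q,s^{\frown}y)\ <_{W}\
\rk_{P^{\downarrow}}(p,s)\ =\ e(x).
\]
Thus $e$ embeds $X$ into $W$. \qed

\end{document}
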